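\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sub-natural growth in the gradient]{Quasilinear equations with sub-natural gradient growth and singular data in arbitrary open sets, with an application to boundary blow-up}
\author{Claude}
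\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\dv\A(x,u,\nabla u)=\pm|\nabla u|^q+\sigma$ for all $p>1$ and $p-1<q<p$. The operator is of Leray--Lions type with measurable coefficients, and the domain is any bounded open set. Solvability is governed by the capacity of $W^{1,q/(q-p+1)}$. With the absorption sign, a finite measure $\sigma\ge0$ admits a solution if and only if it charges no set of capacity zero. With the source sign, it suffices that $\sigma^+$ be bounded by a small multiple of the capacity and that $\sigma^-$ charge no set of capacity zero. For compactly supported $\sigma\geq0$ this is also necessary, up to the constant. Data in divergence form may be added. As an application we prove a Wiener criterion for blow-up of solutions to $-\dv\A(x,u,\nabla u)+|\nabla u|^q=0$ at a boundary point. The main tool is a gradient estimate below the natural exponent for nonnegative subsolutions.
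\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the existence of solutions to the Riccati type problem
\begin{equation}\label{source}
\begin{cases}-\dv\A(x,u,\nabla u)=|\nabla u|^q+\sigma&\text{in }\Om,\\ u=0&\text{on }\partial\Om,\end{cases}
\end{equation}
where $\Om\subset\RR^n$, $n\ge2$, is a bounded open set. We assume throughout that
\[
p>1,\qquad p-1<q<p .
\]
The model principal part is the $p$-Laplacian, but $\A$ need only be measurable in $x$. We also treat the problem with absorption,
\begin{equation}\label{absorb}
\begin{cases}-\dv\A(x,u,\nabla u)+|\nabla u|^q=\sigma&\text{in }\Om,\\ u=0&\text{on }\partial\Om.\end{cases}
\end{equation}
The hypotheses on $\A$, which involve two constants $\alpha_0,a_0$, and the notion of solution are stated in Section \ref{structure}.

In the natural case $q=p$ the existence theory needs no regularity of the coefficients or of the boundary. Adimurthi and Phuc \cite{AP} solved \eqref{source} under a weighted Poincar\'e--Sobolev inequality for $\sigma$ (see also \cite{JMV}). Boccardo, Gallou\"et and Orsina \cite{BGO} characterized the measures for which the absorption problem is solvable. For $q<p$ the admissible data are more singular. They may be carried by sets of zero $p$-capacity, and the solutions then have infinite energy. Our purpose is to obtain sharp criteria in this range for equally rough operators and domains.

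Put
\[
r=\frac q{p-1}\in(1,p'),\qquad s=r'=\frac q{q-p+1}>p,
\]
and let $\Cp$ be the capacity of $W^{1,s}(\RR^n)$. A nonnegative measure is called \emph{diffuse} if it vanishes on all Borel sets of zero capacity. Measures and functions on $\Om$ are extended by zero. For a measure $\mu\geq0$ and a vector field $F$ we set
\begin{gather*}
[\mu]=\sup\Big\{\int|\varphi|^s\,d\mu:\ \varphi\in C_c^\infty(\RR^n),\ \int(|\nabla\varphi|^s+|\varphi|^s)\,dx\le1\Big\},\\
\|F\|_*=\sup_{x\in\RR^n,\ 0<\rho\le1}\rho^{s-1}\Big(\fint_{B_\rho(x)}|F|^{p'}dy\Big)^{1/p'}.
\end{gather*}
By Maz'ya's theorem, $[\mu]$ is comparable to the least $C$ such that $\mu(K)\le C\Cp(K)$ for all compact $K$; see \cite[Chapter 7]{AH}.

\begin{theorem}\label{thm-source}
{\rm(i)} If $\sigma$ is a finite signed measure and \eqref{source} has a solution, then $|\sigma|$ is diffuse and
\begin{equation}\label{hardy}
\int_\Om|\varphi|^s\,d\sigma\le a_0^s(s-1)^{s-1}\int_\Om|\nabla\varphi|^s\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Om).
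\end{equation}
In particular, if $\sigma\ge0$ has compact support, then $[\sigma]$ is bounded in terms of $n,s,a_0$ and the distance from the support to $\partial\Om$.

{\rm(ii)} Conversely, there is $c_0=c_0(n,p,q,\alpha_0,a_0,\operatorname{diam}\Om)>0$ with the following property. Let $\sigma=\dv F+f$, where $F\in L^{p'}(\Om,\RR^n)$ and $f$ is a finite signed measure. If
\[
[f^+]+\|F\|_*\le c_0\qquad\text{and}\qquad f^-\text{ is diffuse},
\]
then \eqref{source} has a solution $u$ with $[\,|\nabla u^+|^q]<\infty$. It is nonnegative when $F=0$ and $f\geq0$.
\end{theorem}

For absorption the criterion is exact.

\begin{theorem}\label{thm-absorb}
Let $\sigma$ be a finite nonnegative measure on $\Om$. Then \eqref{absorb} has a solution if and only if $\sigma$ is diffuse, and in that case it has a nonnegative one. If $|\nabla u|^q$ is replaced by $\operatorname{sign}(u)|\nabla u|^q$, the problem with a finite signed measure $\sigma$ is solvable if and only if $|\sigma|$ is diffuse.
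\end{theorem}

The necessary conditions in these theorems are known \cite{HMV,BGV,NP3}. We now compare the sufficient conditions with earlier work.

\begin{remark}
The capacitary criterion for \eqref{source} was discovered by Hansson, Maz'ya and Verbitsky \cite{HMV} for the Laplacian. Phuc \cite{Ph1} proved that smallness of $[\,|\sigma|\,]$ suffices when $p>2-1/n$ and $q\ge1$. Nguyen and Phuc reached all $p>1$ in \cite{NP1,NP2} and, under further hypotheses, $q<1$ in \cite{NP3,NP4}. These papers require at least coefficients of small mean oscillation and a Reifenberg flat boundary. They rest on weighted or pointwise gradient estimates that are false for general measurable coefficients. For such coefficients, existence was known under Lebesgue \cite{GMP} or Morrey \cite{Ph2} conditions, which are not necessary when $s\le n$. Theorem \ref{thm-source} gives the capacitary criterion with no regularity assumption. It also places no restriction on the size of $f^-$.
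\end{remark}

\begin{remark}
If $s>n$, every measure is diffuse, and Theorem \ref{thm-absorb} is the familiar subcritical existence result. For $s\le n$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} proved the necessity of diffuseness and gave sufficient conditions. As far as we know, the sufficiency of diffuseness is new even for $-\Delta u+|\nabla u|^q=\sigma$ in a ball. It is the counterpart for gradient terms of the theorem of Baras and Pierre \cite{BP} on $-\Delta u+u^q=\sigma$.
\end{remark}

\begin{remark}
We do not determine the best $c_0$. Nor do we claim that the hypotheses of Theorem \ref{thm-source}(ii) are necessary when $\sigma$ changes sign or its support reaches $\partial\Om$. The Morrey condition on $F$ is stronger than the condition on $[\,|F|^r]$ used for $q>p$ in \cite{NP3}. The estimate $\int|\nabla u|^q\le C\int|F|^r$ underlying the latter can fail for $q<p$, even for the $p$-Laplacian \cite{Sch}.
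\end{remark}

Our application concerns the equation
\begin{equation}\label{homog}
-\dv\A(x,u,\nabla u)+|\nabla u|^q=0 .
\end{equation}
Solutions of such equations that blow up at the boundary were studied in smooth domains by Lasry and Lions \cite{LL}, in connection with stochastic control under state constraints. In the supercritical range we identify the boundary points at which blow-up is possible.

\begin{theorem}\label{thm-wiener}
Assume $s<n$, that is, $q>n(p-1)/(n-1)$. Let $K\subset\Om$ be compact and $x_0\in\partial K$. Equation \eqref{homog} has a weak solution $u\in W^{1,p}_{\rm loc}(\Om\setminus K)$ with
\[
\lim_{\rho\to0}\ \einf_{B_\rho(x_0)\setminus K}u=+\infty
\]
if and only if
\begin{equation}\label{wiener}
\int_0^1\Big(\frac{\Cp(K\cap B_\rho(x_0))}{\rho^{n-p}}\Big)^{\frac1{p-1}}\frac{d\rho}\rho=+\infty .
\end{equation}
\end{theorem}

Formally setting $q=p$ gives $s=p$, and \eqref{wiener} becomes the Wiener test for $p$-harmonic functions \cite{KM}. For $\Delta u=u^q$, criteria of this kind are due to Dhersin and Le Gall \cite{DL} and to Labutin \cite{Lab}. We know of no earlier one for gradient absorption with $q<p$, even when $p=2$.

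All three theorems come from one construction. We run the level iteration of De Giorgi and of Kilpel\"ainen and Mal\'y \cite{KM} on all dyadic cubes at once, using the truncated energy bounds of Boccardo and Gallou\"et \cite{BG}. This divides the support of a nonnegative \emph{subsolution} into pieces, one for each cube, on which the $p$-energy is controlled by the nearby data. Summation gives an $L^q$ bound for the gradient. For solutions, such bounds were proved locally by Mingione \cite{Min}, and globally by Phuc \cite{Ph3} when the complement of $\Om$ is thick. Since we need only an inequality, the boundary and the absorption term can be discarded, and $u^+$ and $u^-$ can be estimated separately.

\section{Equations of general structure}\label{structure}

We shall prove existence for the problem
\begin{equation}\label{general}
-\dv\A(x,u,\nabla u)=\B(x,u,\nabla u)+\sigma\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
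\end{equation}

\noindent{\bf Hypotheses on $\A$.} The map $\A:\Om\times\RR\times\RR^n\to\RR^n$ is a Carath\'eodory function. For some $\alpha_0,a_0>0$, a.e.\ $x$, all $t$ and all $\xi\ne\zeta$,
\begin{gather*}
(\A(x,t,\xi)-\A(x,t,\zeta))\cdot(\xi-\zeta)>0,\\
\A(x,t,\xi)\cdot\xi\ge\alpha_0|\xi|^p,\qquad|\A(x,t,\xi)|\le a_0|\xi|^{p-1}.
\end{gather*}

\noindent{\bf Hypotheses on $\B$.} The function $\B(x,t,\xi)$ is measurable in $x$, continuous in $(t,\xi)$ on $\{t\ne0\}$, and satisfies $|\B(x,t,\xi)|\le b_0|\xi|^q$.

Let $T_k(t)=\max\{-k,\min\{t,k\}\}$. If $u$ is finite a.e.\ and $T_k(u)\in W^{1,p}_0(\Om)$ for all $k>0$, then $\nabla u$ denotes the a.e.\ limit of $\nabla T_k(u)$ as $k\to\infty$.

\begin{definition}
Such a function $u$ is a solution of \eqref{general} if $|\nabla u|^{p-1}$ and $\B(x,u,\nabla u)$ belong to $L^1(\Om)$ and the equation holds in $\mathcal D'(\Om)$.
\end{definition}

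\begin{theorem}\label{main}
There is $c_0=c_0(n,p,q,\alpha_0,a_0,b_0,\operatorname{diam}\Om)>0$ with the following property. Let $0<\lambda\le c_0$ and $\sigma=\dv F+f$, where $F\in L^{p'}(\Om,\RR^n)$ and $f$ is a finite signed measure. For each of the two signs, assume one of the conditions
\begin{itemize}
\item[$(S_\pm)$] $[f^\pm]+\|F\|_*\le\lambda$;
\item[$(A_\pm)$] $f^\pm$ is diffuse, and $\pm\B(x,t,\xi)\le0$ whenever $\pm t>0$.
\end{itemize}
Then \eqref{general} has a solution $u$. Under $(S_\pm)$ it satisfies $[\,|\nabla u^\pm|^q]\le C\lambda^r$. Under $(A_-)$ it is nonnegative if $F=0$ and $f\ge0$.
\end{theorem}

The substitution $u\mapsto R^{(p-q)/(q-p+1)}u(x_1+R\,\cdot)$ preserves the structure constants, and changes $[\,\cdot\,]$ and $\|\cdot\|_*$ by at most factors depending on $R$. We therefore assume from now on that $\Om\subset Q_0=[0,1)^n$. A \emph{dyadic cube} is a dyadic subcube of $Q_0$. A cube $Q$ has center $x_Q$, side $\ell_Q$ and concentric dilates $tQ$. Unless stated otherwise, $C$ and $c$ depend only on $n,p,q,\alpha_0,a_0,b_0$. We identify a function in $L^1$ with the measure it defines, and we often use the identity $(s-1)r=s$.

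Fix
\[
\theta=s-\tfrac{p+q}2\in(s-p,\,s-q),\qquad\ep_0=\tfrac12\theta(r-1).
\]
For a finite measure $\mu\ge0$ on $Q_0$, a dyadic cube $Q$ and $0<\delta\le1$, put
\begin{gather*}
D_Q(\mu)=\ell_Q^{s-n}\mu(Q),\qquad\E_Q(\mu)=D_Q(\mu)^{r-1}\mu(Q)=\ell_Q^{n-s}D_Q(\mu)^r,\\
\E^\delta(\mu)=\sum_Q\min\{1,(\delta/\ell_Q)^{\ep_0}\}\,\E_Q(\mu).
\end{gather*}
Let $M$ be the Hardy--Littlewood maximal operator, and set
\[
M_1\mu(x)=\sup_{\rho>0}\rho^{1-n}\mu(B_\rho(x)),\qquad\omega_F=(M|F|^{p'})^{q/p}\chi_{Q_0}.
\]
On $Q_0$ we have $M_1\mu(x)\le C\sup_{Q\ni x}\ell_Q^{1-n}\mu(3Q)$. Bounding the supremum of the $r$-th powers by their sum gives, for measurable $S\subset Q_0$,
\begin{equation}\label{M1}
\int_{Q_0}(M_1\mu)^r\le C\E^1(\mu),\qquad\int_S(M_1\mu)^r\le C\big(\delta^{1-n}\mu(Q_0)\big)^r|S|+C\E^\delta(\mu).
\end{equation}

We shall use the following known facts.

\smallskip\noindent(P1) Wolff's inequality (\cite{HW}, \cite[Section 4.5]{AH}) states that $\|\mu\|^r_{W^{-1,r}(\RR^n)}\simeq\E^1(\mu)$. For $s>n$ both sides are comparable to $\mu(Q_0)^r$. By duality, $[\mu]^{r-1}$ is comparable to the best constant in $\|h\mu\|_{W^{-1,r}}^r\le C\int h^rd\mu$, $h\geq0$. The dyadic Carleson embedding theorem then yields the testing condition of Kerman and Sawyer \cite{KS} in the form
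\begin{equation}\label{testing}
[\mu]^{r-1}\simeq\sup_{R\text{ dyadic}}\ \frac1{\mu(R)}\sum_{Q\subset R}\E_Q(\mu).
\end{equation}
In particular, $D_Q(\mu)\le C[\mu]$ and $\E^1(\mu)\le C[\mu]^{r-1}\mu(Q_0)$.

\smallskip\noindent(P2) $[(M_1\mu)^r\chi_{Q_0}]\le C[\mu]^r$. Maz'ya and Verbitsky \cite{MV} proved this with the Bessel potential of order one, which dominates $cM_1\mu$ on $Q_0$.

\smallskip\noindent(P3) $\omega_F\in L^1$ and $[\omega_F]\le C\|F\|_*^r$. Indeed, for $1<t<p/q$, Kolmogorov's inequality gives $\omega_F\in L^t$ and $(\fint_{B_\rho}\omega_F^t)^{1/t}\le C\|F\|_*^r\rho^{-s}$ for $\rho\le1$. One concludes by the Fefferman--Phong inequality \cite{CF} if $s<n$, and by Sobolev's inequality if $s\ge n$.

\smallskip\noindent(P4) A finite diffuse measure is the limit of an increasing sequence of nonnegative measures in $W^{-1,r}(\RR^n)$ \cite{FP,BP}.

\smallskip\noindent(P5) Every compact set $E$ carries a measure $\mu$ with $[\mu]\le1$ and $\mu(E)\ge c\Cp(E)$, namely a multiple of its capacitary measure \cite[Section 2.5]{AH}.

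\smallskip
Section \ref{apriori} contains the estimates for subsolutions. In Section \ref{approx} we use them to solve an approximate equation, and in Section \ref{limit} we pass to the limit. The theorems of the introduction are proved in Section \ref{proofs}.

\section{A priori estimates for subsolutions}\label{apriori}

Throughout this section $0\le v\in W^{1,p}_0(\Om)$, and we write
\[
g=|\nabla v|^{p-1},\qquad\nu=|\nabla v|^q .
\]
We are given $F\in L^{p'}(\Om,\RR^n)$, $0\le\mu\in L^1(\Om)$, a function $e$ with $0\le e\le b_0\nu$, and a field $G$ with $G\cdot\nabla v\ge\alpha_0|\nabla v|^p$ and $|G|\le a_0g$. We assume that
\begin{equation}\label{sub}
\int G\cdot\nabla\varphi+\int e\varphi\le\int\mu\varphi+\int|F||\nabla\varphi|
\end{equation}
whenever $\varphi=\eta\,T_h((v-k)^+)$, where $k\ge0$, $h>0$, and $\eta\geq0$ is Lipschitz with compact support in $\RR^n$. Note that $\eta$ need not vanish on $\partial\Om$.

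\begin{theorem}\label{estimate}
Let $H=M_1\mu+(M|F|^{p'})^{1/p'}$ and $\omega=H^r\chi_{Q_0}$. Then $v^{p-1}\le CH$ a.e., and for every dyadic cube $P$ and every $L>0$,
\begin{gather}
D_P(\nu)\le C\sup_{Q\supset P}(\ell_P/\ell_Q)^\theta D_Q(\omega),\label{density}\\
\int_{\{v>L\}}\nu\le C\int_{Q_0\cap\{H>cL^{p-1}\}}H^r.\label{tail}
\end{gather}
Suppose further that $\mu=\mu'+\mu''$ with $\mu',\mu''\geq0$ and $\|\mu''\|_1\le\|\mu'\|_1$, and define $H'$ like $H$ with $\mu'$ in place of $\mu$. Then
\begin{equation}\label{tail2}
\int_{\{v>L\}}e\le C\int_{Q_0\cap\{H'>cL^{p-1}\}}(H')^r+C\|\mu''\|_1 .
\end{equation}
\end{theorem}

For $P=Q_0$, \eqref{density} is the global bound $\int_\Om|\nabla v|^q\le C\int_{Q_0}H^r$. The proof starts with one step of the iteration. Put $\varkappa=n/(n-1)$ and $\gamma=(\varkappa-1)/p'$.

\begin{lemma}\label{step}
Let $Q$ be a cube of side $\ell$, and let $k\ge0$ and $b>0$ satisfy
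\begin{gather}
\ell\,\mu(3Q)\le b|Q|,\qquad\int_{3Q}|F|^{p'}\le b^{p'}|Q|,\label{data}\\
|2Q\cap\{v>k\}|\le|Q|,\qquad\int_{3Q\cap\{v>k\}}g\le b|Q|.\label{ind}
\end{gather}
Put $h=\ell b^{1/(p-1)}$. Then for all $t\ge1$,
\begin{gather}
\int_{2Q\cap\{k<v\le k+th\}}|\nabla v|^p\le Ct\,b^{p'}|Q|,\label{a}\\
\int_{2Q\cap\{v>k+h\}}e\le Cb\,\ell^{n-1},\label{b}\\
|2Q\cap\{v>k+th\}|+\frac1b\int_{2Q\cap\{v>k+th\}}g\le Ct^{-\gamma}|Q|.\label{c}
\end{gather}
If $Q=Q_0$, hypothesis \eqref{ind} is not needed.
\end{lemma}

\begin{proof}
Take $0\le\eta\le1$ supported in $3Q$, with $\eta=1$ on $2Q$ and $|\nabla\eta|\le C/\ell$. Let $z=T_{th}((v-k)^+)$. By \eqref{sub} and Young's inequality,
\[
\frac{\alpha_0}2\int\eta|\nabla z|^p+\int e\eta z\le C\int_{3Q}|F|^{p'}+Cth\Big(\mu(3Q)+\int_{\{v>k\}}(g+|F|)|\nab\eta|\Big).
\]
Since $hb/\ell=b^{p'}$, the right side is at most $Ctb^{p'}|Q|$. This proves \eqref{a} and \eqref{b}.

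The function $z$ vanishes on at least half of $2Q$. By the Sobolev--Poincar\'e inequality, $(\fint_{2Q}z^{p\varkappa})^{1/\varkappa}\le C\ell^p\fint_{2Q}|\nabla z|^p\le Cth^p$. Hence
\[
|2Q\cap\{v>k+th\}|\le Ct^{-(p-1)\varkappa}|Q|.
\]
H\"older's inequality and \eqref{a} now give
\[
\int_{2Q\cap\{k+th<v\le k+2th\}}g\le C(tb^{p'})^{1/p'}t^{-(p-1)\varkappa/p}|Q|=Ct^{-\gamma}b|Q|.
\]
Adding these bounds for $t,2t,4t,\dots$ proves \eqref{c}. If $Q=Q_0$, the first part of \eqref{ind} is automatic, and the second is not used because $\nabla\eta=0$ on $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
We work with a splitting $\mu=\mu'+\mu''$ as in the statement, and take $\mu''=0$ except when proving \eqref{tail2}. If $\mu'=0$ and $F=0$, then $v=0$ by \eqref{sub}, so we exclude this case.

\smallskip\noindent{\bf The levels.} For a dyadic cube $Q$ let $K_Q(y)=(1+|y-x_Q|/\ell_Q)^{-n-1}$ and
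\[
b_Q=C_n\Big\{\ell_Q^{1-n}\int K_Q\,\mu'+\Big(\ell_Q^{-n}\int K_Q|F|^{p'}\Big)^{1/p'}\Big\},\qquad h_Q=\ell_Qb_Q^{1/(p-1)},
\]
where $C_nK_Q\ge2$ on $3Q$. The numbers $b_Q$ are positive. They are comparable for any two cubes of comparable size whose distance is at most a fixed multiple of that size. Splitting the integrals into annuli gives
\begin{equation}\label{bH}
b_Q\le C\inf_QH'.
\end{equation}

Call $Q$ \emph{bad} if $\ell_Q^{1-n}\mu(3Q)>b_Q$. A bad cube satisfies
\begin{equation}\label{bad}
b_Q\ell_Q^{n-1}\le2\mu''(3Q),
\end{equation}
and every other cube satisfies \eqref{data} with $b=b_Q$. The cube $Q_0$ is not bad, because $\|\mu''\|_1\le\|\mu'\|_1$. Let $\T$ be the family of dyadic cubes contained in no bad cube. If $\mu''=0$, it consists of all dyadic cubes. For a large constant $N$ define
\[
k_Q=N\sum_{Q'\supsetneq Q}h_{Q'} .
\]
Thus $k_{Q_0}=0$, and $k_{Q'}=k_Q+Nh_Q$ for each child $Q'$ of $Q$.

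We claim that for $N\ge N_0$, a structural constant, every $Q\in\T$ satisfies \eqref{a}--\eqref{c} with $k=k_Q$ and $b=b_Q$, and also \eqref{ind} if $Q\ne Q_0$. For $Q_0$ this is the last assertion of Lemma \ref{step}. Suppose it holds for $Q$, and let $Q'\in\T$ be a child of $Q$. Then $3Q'\subset2Q$ and $b_Q\le Cb_{Q'}$. So \eqref{c} for $Q$, with $t=N$, gives \eqref{ind} for $Q'$ when $N$ is large. Lemma \ref{step} then applies to $Q'$, which proves the claim.

Suppose all dyadic cubes containing $x$ belong to $\T$. By the first part of \eqref{ind}, $x$ is not a density point of $\{v>k\}$ for any $k>\sup_{Q\ni x}k_Q$. Taking $N=N_0$, we conclude that
\begin{equation}\label{wolff}
v(x)\le N_0\sum_{Q\ni x}h_Q\qquad\text{for a.e.\ such }x .
\end{equation}
With $\mu''=0$, this and \eqref{bH} show that $v^{p-1}\le CH$.

From now on $N=2N_0$. Put
\[
S_Q=Q\cap\{k_Q<v\le k_Q+Nh_Q\}.
\]
By \eqref{wolff}, up to a null set,
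\begin{equation}\label{cover}
\{v>0\}=\bigcup_{Q\in\T}S_Q\ \cup\bigcup_{Q\text{ maximal bad}}\big(Q\cap\{v>k_Q\}\big).
\end{equation}

\smallskip\noindent{\bf Summation over the sets $S_Q$.} Let $\F\subset\T$ be a family that contains all dyadic cubes lying between any two of its members. We claim that
\begin{equation}\label{strips}
\int_{\bigcup_{Q\in\F}S_Q}\nu\le C\int_{\bigcup_{Q\in\F}Q}(H')^r .
\end{equation}
For $i\in\mathbb Z$ let $\F_i$ consist of the maximal cubes $R\in\F$ with $b_R>2^i$. Given $Q\in\F$, choose $i$ so that $\max\{b_{Q'}:Q\subset Q'\in\F\}$ lies in $(2^i,2^{i+1}]$. Then $Q\subset R$ for some $R\in\F_i$, and $b_{Q'}\le2^{i+1}\le2b_R$ whenever $Q\subset Q'\subset R$. Summing a geometric series gives $k_Q+Nh_Q\le k_R+Ch_R$. Hence
\[
S_Q\subset R\cap\{k_R<v\le k_R+Ch_R\}.
\]
By \eqref{a} and H\"older's inequality, the integral of $\nu$ over the last set is at most $Cb_R^r|R|\le C2^{ir}|R|$. So the left side of \eqref{strips} is at most $C\sum_i2^{ir}\sum_{R\in\F_i}|R|$. The cubes of $\F_i$ are disjoint, and $H'\ge c2^i$ on them by \eqref{bH}. This proves \eqref{strips}.

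\smallskip\noindent{\bf Proof of \eqref{density}.} Here $\mu''=0$. Applying \eqref{cover} and \eqref{strips} to the subcubes of $P$, we get $\nu(P\cap\{v>k_P\})\le C\omega(P)$. This settles the case $P=Q_0$.

Let $P\ne Q_0$, and drop the index $P$ from $k,h,b,\ell$. Use $\eta^pT_k(v)$ in \eqref{sub}, with $\eta$ as in Lemma \ref{step}. By Young's inequality, \eqref{data} and \eqref{ind},
\[
\int_{P\cap\{v\le k\}}|\nabla v|^p\le C|P|\big((k/\ell)^p+kb/\ell+b^{p'}\big)\le C|P|\big((k+h)/\ell\big)^p .
\]
Therefore
\[
D_P(\nu)\le CD_P(\omega)+C\ell_P^{s-q}\Big(\sum_{Q\supset P}h_Q\Big)^q .
\]
By \eqref{bH}, $h_Q^q=\ell_Q^qb_Q^r\le C\ell_Q^{q-s}D_Q(\omega)$. Since $\theta<s-q$, we obtain \eqref{density}.

\smallskip\noindent{\bf Proof of \eqref{tail} and \eqref{tail2}.} Let $\F=\{Q\in\T:k_Q+Nh_Q>L\}$. If $Q\in\T\setminus\F$, then $S_Q$ does not meet $\{v>L\}$. If $Q\in\F$, then $H'>cL^{p-1}$ on $Q$ by \eqref{bH}. Thus \eqref{cover} and \eqref{strips} give \eqref{tail}. Since $e\le b_0\nu$, they also give \eqref{tail2} once we show that
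\begin{equation}\label{badsum}
\sum_{Q\text{ maximal bad}}\ \int_{Q\cap\{v>k_Q\}}e\le C\|\mu''\|_1 .
\end{equation}

Select maximal bad cubes $R_1,R_2,\dots$ greedily, in order of decreasing size, keeping the cubes $3R_i$ disjoint. For each maximal bad $Q$ there is then an $i$ with $3Q\cap3R_i\ne\emptyset$ and $\ell_Q\le\ell_{R_i}$. Let $P$ be the ancestor of $Q$ of side $2\ell_{R_i}$. It is a strict ancestor, so $P\in\T$ and $k_Q\ge k_P+h_P$. Hence $Q\cap\{v>k_Q\}\subset P\cap\{v>k_P+h_P\}$. Each $i$ gives rise to boundedly many cubes $P$, and they satisfy $b_P\le Cb_{R_i}$. By \eqref{b} and \eqref{bad}, the left side of \eqref{badsum} is at most
\[
C\sum_ib_{R_i}\ell_{R_i}^{n-1}\le C\sum_i\mu''(3R_i)\le C\|\mu''\|_1 .\qedhere
\]
\end{proof}

The geometric decay in \eqref{density} allows us to obtain capacitary bounds without weighted estimates.

\begin{corollary}\label{mult}
If $[\mu]$ and $\|F\|_*$ are finite, then
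\begin{gather}
[\nu]\le C([\mu]+\|F\|_*)^r,\label{m1}\\
D_P(\nu)\le C\sup_{Q\supset P}(\ell_P/\ell_Q)^\theta\big\{[\mu]^{r-1}\ell_Q^{s-n}\mu(3Q)+D_Q(\omega_F)\big\},\label{m2}\\
\E^\delta(\nu)\le C[\mu]^{r(r-1)}\E^\delta(\mu)+C\E^\delta(\omega_F),\qquad0<\delta\le1.\label{m3}
\end{gather}
\end{corollary}

\begin{proof}
Suppose that numbers $d_Q\ge0$ satisfy $D_P(\nu)\le\sup_{Q\supset P}(\ell_P/\ell_Q)^\theta d_Q$ for all $P$. Let $w_Q=\min\{1,(\delta/\ell_Q)^{\ep_0}\}$. We claim that for every dyadic $R$,
\begin{equation}\label{dom}
\sum_{P\subset R}w_P\E_P(\nu)\le C\sum_{Q\subset R}w_Q\ell_Q^{n-s}d_Q^r+C\nu(R)\sup_{Q\supsetneq R}d_Q^{r-1},
\end{equation}
where the last term is absent if $R=Q_0$. Indeed, $w_P\le(\ell_Q/\ell_P)^{\ep_0}w_Q$ for $P\subset Q$, so
\[
w_P\E_P(\nu)\le\sum_{Q\supset P}(\ell_P/\ell_Q)^{\ep_0}w_Qd_Q^{r-1}\nu(P).
\]
Sum over the cubes $P\subset R$ with $\ell_P\ge2^{-J}$. The cubes $Q\supsetneq R$ produce the last term of \eqref{dom}. Each $Q\subset R$ with $\ell_Q\ge2^{-J}$ contributes at most
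\[
Cw_Qd_Q^{r-1}\nu(Q)\le\tfrac12w_Q\E_Q(\nu)+Cw_Q\ell_Q^{n-s}d_Q^r .
\]
Absorbing the first terms and letting $J\to\infty$ gives \eqref{dom}.

Take $\delta=1$ and $d_Q=CD_Q(\omega)$, as \eqref{density} allows. From \eqref{dom} and \eqref{testing},
\[
\sum_{P\subset R}\E_P(\nu+\omega)\le C[\omega]^{r-1}(\nu+\omega)(R).
\]
Hence $[\nu]\le[\nu+\omega]\le C[\omega]$, and \eqref{m1} follows from (P2) and (P3).

Next, separate the radii $\rho\le\ell_P$ and $\rho>\ell_P$ in the definition of $M_1\mu$. Applying \eqref{M1} and (P1) to $\mu\chi_{3P}$, we find
\[
\int_P(M_1\mu)^r\le C[\mu]^{r-1}\mu(3P)+C|P|\sup_{Q\supset P}\big(\ell_Q^{1-n}\mu(3Q)\big)^r .
\]
As $\ell_Q^{s-n}\mu(3Q)\le C[\mu]$, it follows that
\[
\ell_P^{s-n}\int_P(M_1\mu)^r\le C[\mu]^{r-1}\sup_{Q\supset P}(\ell_P/\ell_Q)^s\,\ell_Q^{s-n}\mu(3Q).
\]
Since $\theta<s$, this and \eqref{density} give \eqref{m2}. Finally, \eqref{m3} is \eqref{dom} with $R=Q_0$ and with the numbers $d_Q$ supplied by \eqref{m2}.
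\end{proof}

\section{Solutions of an approximate equation}\label{approx}

Assume the hypotheses of Theorem \ref{main}. For each sign, fix one of the conditions $(S_\pm)$, $(A_\pm)$ that holds. Let $\varrho_j$ be standard mollifiers, and for a finite measure $m$ on $\Om$ write $(m)_j=\chi_\Om\,(m*\varrho_j)$. If $m\ge0$, then
\begin{equation}\label{moll}
[(m)_j]\le[m],\qquad\E^\delta((m)_j)\le C\E^\delta(m).
\end{equation}
The first bound follows from translation invariance. The second follows from Jensen's inequality, because a translate of a dyadic cube meets at most $2^n$ dyadic cubes of the same size.

For $u\in W^{1,p}_0(\Om)$ put $\B_j^\pm(u)=T_j(\B(x,u,\nabla u))\chi_{\{\pm u>0\}}$. As $\nabla u=0$ a.e.\ on $\{u=0\}$, the sum of these two functions is $T_j(\B(x,u,\nabla u))$. For the same reason, $\B(x,u,\nabla u)$ and $\B^\pm_j(u)$ converge a.e.\ whenever $u$ and $\nabla u$ do.

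\begin{proposition}\label{prop}
If $c_0$ is small enough, then for each $j$ there is a weak solution $u_j\in W^{1,p}_0(\Om)$ of
\begin{equation}\label{eqj}
-\dv\A(x,u_j,\nabla u_j)=T_j(\B(x,u_j,\nabla u_j))+(f)_j+\dv F,
\end{equation}
and the functions $T_j(\B(x,u_j,\nabla u_j))$ are bounded and equi-integrable in $L^1(\Om)$. Under $(S_\pm)$ we have $[\,|\nabla u_j^\pm|^q]\le C\lambda^r$.
\end{proposition}

\begin{proof}
{\bf Existence.} Under $(A_\pm)$ set $\tau^\pm(u)=1$. Under $(S_\pm)$ set
\[
\tau^\pm(u)=\frac\lambda{\max\{\lambda,\ [\,|\B_j^\pm(u)|\,]\}} .
\]
The maps $\B_j^\pm$ are continuous from $W^{1,p}_0(\Om)$ to $L^t(\Om)$ for every $t<\infty$. Sobolev's inequality gives $[\,|h|\,]\le C\|h\|_t$ for large $t$, so $\tau^\pm$ is continuous as well. The operator
\[
u\longmapsto-\dv\A(x,u,\nabla u)-\tau^+(u)\B_j^+(u)-\tau^-(u)\B_j^-(u)
\]
from $W^{1,p}_0(\Om)$ to its dual is thus continuous, bounded and coercive. It is also pseudomonotone. Indeed, suppose that $w_i\rightharpoonup w$ and that the pairing of the image of $w_i$ with $w_i-w$ has nonpositive upper limit. The lower order terms are bounded by $j$, so they contribute $o(1)$. Browder's lemma \cite[Lemma 5]{BMP} then gives $w_i\to w$ strongly. Hence the operator is onto \cite{Li}. Let $u_j$ be a preimage of $(f)_j+\dv F$.

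The function $v=u_j^\pm$ satisfies \eqref{sub} with $G=\pm\A(x,u_j,\nabla u_j)\chi_{\{v>0\}}$ and
\begin{align*}
\mu=\mu_j&=(f^\pm)_j,&e&=|\B_j^\pm(u_j)|&&\text{under }(A_\pm),\\
\mu=\mu_j&=(f^\pm)_j+\tau^\pm(u_j)|\B_j^\pm(u_j)|,&e&=0&&\text{under }(S_\pm).
\end{align*}
Write $\nu_j=|\nabla u_j^\pm|^q$. Under $(S_\pm)$ we have $[\mu_j]\le2\lambda$, so \eqref{m1} gives $[\nu_j]\le C\lambda^r$. Since $r>1$, for small $c_0$ this yields $[\,|\B_j^\pm(u_j)|\,]\le b_0[\nu_j]\le\lambda$. Therefore $\tau^\pm(u_j)=1$, and $u_j$ solves \eqref{eqj}.

\smallskip\noindent{\bf Equi-integrability.} In both cases $\|\mu_j\|_1$ is bounded. Using $\varphi=T_L(v)$ in \eqref{sub}, we obtain
\begin{equation}\label{energy}
\int_\Om|\nabla T_L(u_j)|^p\le C'(L+1),
\end{equation}
with $C'$ independent of $j$ and $L$. So $\B_j^\pm(u_j)\chi_{\{|u_j|\le L\}}$ is bounded in $L^{p/q}$ for each $L$. It remains to prove that
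\begin{equation}\label{goal}
\lim_{L\to\infty}\ \limsup_{j\to\infty}\int_{\{u_j^\pm>L\}}|\B_j^\pm(u_j)|=0 .
\end{equation}

Assume $(S_\pm)$. Since $\mu_j\le(f^\pm)_j+b_0\nu_j$, \eqref{m3} and \eqref{moll} give
\[
\E^\delta(\mu_j)\le C\lambda^{r(r-1)}\E^\delta(\mu_j)+C\E^\delta(f^\pm)+C\E^\delta(\omega_F).
\]
All terms are finite by (P1) and (P3). For small $c_0$ we may absorb the first term on the right. Dominated convergence then gives $\sup_j\E^\delta(\mu_j)\to0$ as $\delta\to0$. By \eqref{M1}, the functions $(M_1\mu_j)^r$ are bounded and equi-integrable in $L^1(Q_0)$. Now \eqref{goal} follows from \eqref{tail}.

Assume $(A_\pm)$, and let $0<\ep<1/2$. By (P4) we can write $f^\pm=f'+f''$, where $f',f''\ge0$, $\E^1(f')<\infty$ and $f''(\Om)\le\ep f^\pm(\Om)$. By \eqref{moll} and \eqref{M1}, the functions $(M_1(f')_j)^r$ are bounded and equi-integrable in $L^1(Q_0)$. For large $j$ we may apply \eqref{tail2} with $\mu'=(f')_j$ and $\mu''=(f'')_j$. Since $\omega_F\in L^1$, the limit in \eqref{goal} is at most $C\ep f^\pm(\Om)$. As $\ep$ is arbitrary, the limit is zero.
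\end{proof}

\section{Proof of Theorem \ref{main}}\label{limit}

\begin{proof}
Let $u_j$ be given by Proposition \ref{prop}. Apply \eqref{c} to $u_j^\pm$ with $Q=Q_0$ and $k=0$. This shows that
\[
|\{|u_j|>L\}|+\int_{\{|u_j|>L\}}|\nabla u_j|^{p-1}\longrightarrow0\quad\text{as }L\to\infty,
\]
uniformly in $j$. Together with \eqref{energy}, it follows that $|\nabla u_j|^{p-1}$ is equi-integrable. By Rellich's theorem, a subsequence of $u_j$ converges a.e.\ to a finite function $u$, and $T_k(u_j)\rightharpoonup T_k(u)$ in $W^{1,p}_0(\Om)$ for every $k$.

We prove convergence of the gradients by the method of Boccardo and Murat \cite{BM}. Fix $k>0$ and $0<\delta<1$. Put $z_j=T_\delta(u_j-T_k(u))$ and
\[
X_j=\big(\A(x,u_j,\nabla u_j)-\A(x,u_j,\nabla T_k(u))\big)\cdot(\nabla u_j-\nabla T_k(u))\ge0 .
\]
By \eqref{energy}, $z_j\rightharpoonup z=T_\delta(u-T_k(u))$ in $W^{1,p}_0(\Om)$. The fields $\A(x,u_j,\nabla T_k(u))$ converge in $L^{p'}$ to a field that vanishes wherever $\nabla z\ne0$. Testing \eqref{eqj} with $z_j$, we therefore get
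\[
\limsup_{j\to\infty}\int_{\{|u_j-T_k(u)|<\delta\}}X_j\le C'\delta+\int_{\{k<|u|<k+\delta\}}|F||\nabla u|,
\]
with $C'$ independent of $\delta$. The right side tends to zero with $\delta$. So $X_j\to0$ in measure on $\{|u|\le k\}$, and a.e.\ there along a subsequence. At a.e.\ point of this set, coercivity shows that $\nabla u_j$ is bounded, and strict monotonicity shows that its only limit point is $\nabla u$. After a diagonal choice, $\nabla u_j\to\nabla u$ a.e.\ in $\Om$.

By Vitali's theorem, $\A(x,u_j,\nabla u_j)\to\A(x,u,\nabla u)$ and $T_j(\B(x,u_j,\nabla u_j))\to\B(x,u,\nabla u)$ in $L^1$. Hence $u$ solves \eqref{general}. The bound under $(S_\pm)$ follows from Fatou's lemma. If $(A_-)$ holds, $F=0$ and $f\ge0$, then $u_j^-$ satisfies \eqref{sub} with zero data, so $u_j^-=0$ and $u\ge0$.
\end{proof}

\section{Proof of Theorems \ref{thm-source}, \ref{thm-absorb} and \ref{thm-wiener}}\label{proofs}

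\begin{proof}[Proof of Theorems \ref{thm-source} and \ref{thm-absorb}]
A solution of any of the three problems has $|\nabla u|^q\in L^1$, so $\A(x,u,\nabla u)\in L^r$. Let $E\subset\Om$ be compact with $\Cp(E)=0$. There are $\varphi_i\in C_c^\infty(\Om)$ with $0\le\varphi_i\le1$, $\varphi_i\to\chi_E$ everywhere and $\|\nabla\varphi_i\|_s\to0$. Testing with $\varphi_i$ gives $\sigma(E)=0$. By inner regularity and the Hahn decomposition, $|\sigma|$ is diffuse.

Testing \eqref{source} with $|\varphi|^s$ and using $sa_0XY-X^r\le a_0^s(s-1)^{s-1}Y^s$ for $X,Y\ge0$ gives \eqref{hardy}. Multiplying $\varphi$ by a fixed cut-off function gives the last assertion of Theorem \ref{thm-source}(i).

The existence statements are cases of Theorem \ref{main}. For \eqref{source} take $\B=|\xi|^q$, so that $(S_+)$ and $(A_-)$ hold. For Theorem \ref{thm-absorb} take $\B=-\operatorname{sign}(t)|\xi|^q$, so that $(A_+)$ and $(A_-)$ hold. If $\sigma\ge0$, the solution is nonnegative and hence solves \eqref{absorb}.
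\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wiener}]
Let $P_j$ be the open cube with center $x_0$ and side $\ell_j=2^{-j}$, so that $3P_{j+1}\subset2P_j$. Fix $j_1\ge1$ with $3P_{j_1}\Subset\Om$, and put $E_j=K\cap(\overline{P_j}\setminus P_{j+1})$. We shall repeatedly use that convolution with a geometrically decaying sequence is bounded on $\ell^{1/(p-1)}$. Since $p<s<n$, points have capacity zero. By subadditivity of capacity, \eqref{wiener} is therefore equivalent to
\begin{equation}\label{series}
\sum_{j\ge j_1}\big(\ell_j^{p-n}\Cp(E_j)\big)^{\frac1{p-1}}=\infty .
\end{equation}
Choose $\zeta_j\in C_c^\infty(2P_j\setminus\overline{P_{j+2}})$ with $0\le\zeta_j\le1$, $\zeta_j=1$ near $E_j$ and $|\nabla\zeta_j|\le C/\ell_j$. Hardy's inequality gives
\begin{equation}\label{qa}
\sum_{j\ge j_1}\|\zeta_j\varphi\|_{W^{1,s}}^s\le C\|\varphi\|_{W^{1,s}}^s .
\end{equation}
In both parts below, $g=|\nabla u|^{p-1}$ and $\nu=|\nabla u|^q$.

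\smallskip\noindent{\bf Sufficiency.} Assume \eqref{series}. Let $\sigma_j$ be the measure on $E_j$ given by (P5), and set $\sigma=\ep\sum_{j\ge j_1}\sigma_j$ with $\ep>0$ to be chosen. By \eqref{qa}, $[\sigma]\le C\ep$, so $\sigma$ is finite and diffuse. Let $u=\lim u_i\ge0$ be the solution of \eqref{absorb} constructed above. By Theorem \ref{estimate}, $u_i^{p-1}\le CM_1(\sigma)_i$. So $u$ is locally bounded in $\Om\setminus K$, and it is a $W^{1,p}_{\rm loc}$ solution of \eqref{homog} there.

Let $t_j=\einf_{3P_j}u$. We suppose that $t_j\uparrow L<\infty$ and derive a contradiction. Put
\[
m_j=\ell_j^{p-n}\sigma(3P_j),\qquad y_j=\ell_j^{p-n-1}\int_{3P_j}g .
\]
By \eqref{series}, $m_j>0$ and $\sum m_j^{1/(p-1)}=\infty$. Testing \eqref{absorb} with a cut-off function gives $m_{j+1}\le Cy_j+C\ell_j^{p-n}\nu(3P_j)$. To estimate the last term, cover $3P_j$ by dyadic cubes of side $\ell_j$, apply \eqref{m2} to $u_i$, and use Fatou's lemma. Since $\theta-(s-p)=(p-q)/2$, we obtain
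\begin{equation}\label{rec1}
m_{j+1}\le Cy_j+C\ep^{r-1}\max_{-2\le l\le j}2^{-(j-l)(p-q)/2}m_l .
\end{equation}

Let $d_j=t_{j+2}-t_j$, a summable sequence. We claim that for every $\delta>0$ there is $C_{\delta,L}$ such that
\begin{equation}\label{rec2}
y_{j+1}\le\delta(y_j+m_j)+C_{\delta,L}\,d_j^{p-1}\qquad\text{for all large }j .
\end{equation}
Test the equation for $u_i$ with $\varphi\min\{1,(L+1-u_i)^+/\tau\}$, where $0\le\varphi\in C_c^\infty(\Om)$. Let $\tau\to0$ and then $i\to\infty$. This shows that $w=\min\{u,L+1\}$ is a bounded weak supersolution of \eqref{homog}. Since $|\xi|^q\le|\xi|^p+|\xi|^{p-1}$, Trudinger's weak Harnack inequality \cite[Theorem 1.2]{Tru} applies to $w-t_j\ge0$ in $3P_j$. As $3P_{j+2}\subset P_j$, it gives
\[
\fint_{2P_j}(w-t_j)^{p-1}\le C_L\,d_j^{p-1}.
\]
Let $\Lambda$ be large and $k=t_j+\Lambda d_j$. For large $j$ we have $k<L+1$, and therefore
\begin{equation}\label{smallset}
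|2P_j\cap\{u>k\}|\le C_L\Lambda^{1-p}|2P_j|\le|P_j| .
\end{equation}

Put $b=\ell_j^{1-p}(y_j+m_j)$. Use \eqref{sub} for $u_i$, with a cut-off function for $2P_j\subset3P_j$, and let $i\to\infty$. Since $|\nabla u_i|^{p-1}\to g$ in $L^1$, we get
\begin{equation}\label{limen}
\int_{2P_j\cap\{k'<u\le k'+h'\}}|\nabla u|^p\le Ch'b\,\ell_j^{n-1}\qquad(k'\ge0,\ h'>0).
\end{equation}
Thus $u$ satisfies \eqref{a} with $Q=P_j$ and $h=\ell_jb^{1/(p-1)}$. It also satisfies \eqref{c}, whose proof used only \eqref{a} and the measure bound now provided by \eqref{smallset}. For $t\geq1$, split $2P_j$ into the parts where $u\le k$, where $k<u\le k+th$, and where $u>k+th$. On the first two use H\"older's inequality with \eqref{limen} and \eqref{smallset}, and on the third use \eqref{c}. The result is
\[
\fint_{2P_j}g\le C(\Lambda d_jb/\ell_j)^{1/p'}+C_L'(t/\Lambda)^{1/p'}b+Ct^{-\gamma}b .
\]
Choose $t$ large, then $\Lambda$ large, and apply Young's inequality to the first term. Multiplying by $\ell_j^{p-1}$ proves \eqref{rec2}.

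Let $Y_J$ and $Z_J$ be the sums of $y_j^{1/(p-1)}$ and of $m_j^{1/(p-1)}$ over $j_1\le j\le J$. From \eqref{rec1} and \eqref{rec2},
\[
Z_J\le CY_J+C\ep^{\frac{r-1}{p-1}}Z_J+C',\qquad Y_J\le C\delta^{\frac1{p-1}}(Y_J+Z_J)+C'.
\]
Here $C$ is structural and $C'$ does not depend on $J$. If $\ep$ and $\delta$ are small in terms of $C$, then $Z_J$ is bounded, which is a contradiction. Hence $t_j\to\infty$.

\smallskip\noindent{\bf Necessity.} Assume that the series in \eqref{series} converges, and let $u$ be any weak solution of \eqref{homog} in $\Om\setminus K$. Set $u=+\infty$ and $\nabla u=0$ on $K$.

By \eqref{qa} there are Lipschitz functions $0\le\phi_j\le1$, equal to $1$ near $E_j$ and supported in $\operatorname{supp}\zeta_j$, with $\int|\nabla\phi_j|^s\le C(\Cp(E_j)+\ell_j^n)$. Put $\psi=1-\sup_{j\ge j_1}\phi_j$. For $j\ge j_1+3$ define
\[
\Gamma_j=\sum_{i\ge j-3}(\Cp(E_i)+\ell_i^n),\qquad\beta_j=\sum_{i=j_1+3}^j2^{i-j}\ell_i^{1-n}\Gamma_i ,
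\]
and let $h_j=\ell_j\beta_j^{1/(p-1)}$ and $\delta_j=\ell_j^{s-1}\beta_j$. Then
\[
\beta_j\le2\beta_{j+1},\qquad\sum_jh_j<\infty,\qquad\delta_j=\ell_j^{s-p}h_j^{p-1}\to0 .
\]
On $3P_j$ we have $1-\psi=\sup_{i\ge j-3}\phi_i$, and this supremum is supported in $16P_j$. Hence, using Sobolev's inequality for the second bound,
\begin{equation}\label{psi}
\int_{3P_j}|\nabla\psi|^s\le C\beta_j\ell_j^{n-1},\qquad|3P_j\cap\{\psi\le1/2\}|\le C\delta_j^\varkappa|P_j| .
\end{equation}

Let $\eta$ be a cut-off function for $2P_j\subset3P_j$. Away from $x_0$, the product $\eta\psi$ is locally Lipschitz and vanishes near $K$. Since $\Cp(\{x_0\})=0$, we may multiply test functions by $\zeta^s$, where $\zeta$ vanishes near $x_0$, and then let $\zeta\to1$ with $\|\nabla\zeta\|_s\to0$. We do so below without further mention. Testing \eqref{homog} with $(\eta\psi)^s$ and using Young's inequality gives $\int\nu(\eta\psi)^s\le C\int|\nabla(\eta\psi)|^s$. So $g\psi^s$ is integrable near $x_0$.

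We claim that there is $N$ such that, for all large $j$ and all $k\geq0$, the inequalities
\begin{equation}\label{indw}
|2P_j\cap\{u>k\}|\le|P_j|,\qquad\int_{3P_j\cap\{u>k\}}g\psi^s\le\beta_j|P_j|
\end{equation}
imply the same inequalities with $(j+1,\,k+Nh_j)$ in place of $(j,k)$.

Drop the index $j$. For $t\ge1$ let $z=T_{th}((u-k)^+)$, and test \eqref{homog} with $\eta\psi^sz$. Using $sa_0g\psi^{s-1}|\nabla\psi|\le\frac12\nu\psi^s+C|\nabla\psi|^s$ together with \eqref{psi} and \eqref{indw}, we obtain
\begin{equation}\label{enw}
\int_{2P}|\nabla z|^p\psi^s+th\int_{2P\cap\{u>k+th\}}\nu\psi^s\le Cth\,\beta\ell^{n-1}=Ct\beta^{p'}|P| .
\end{equation}
The function $W=(th)^{-1}z\min\{1,(4\psi-1)^+\}$ belongs to $W^{1,p}(2P)$ and vanishes on at least half of $2P$. It is therefore bounded by $C$ times the Riesz potential of order one of $|\nabla W|\chi_{2P}$. Moreover,
\[
|\nabla W|\le(th)^{-1}|\nabla z|\chi_{\{\psi>1/4\}}+4|\nabla\psi| .
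\]
On $2P$ that potential maps $L^p$ into $L^{p\varkappa}$ and $L^s$ into $L^{s\varkappa}$. As $W=1$ wherever $u>k+th$ and $\psi>1/2$, \eqref{psi} and \eqref{enw} give
\begin{equation}\label{measw}
|2P\cap\{u>k+th\}|\le C\big(t^{-(p-1)\varkappa}+\delta^\varkappa\big)|P| .
\end{equation}

Let $T=\delta^{-1/(p-1)}$, which exceeds $N$ for large $j$. When $t\le T$, the first term in \eqref{measw} dominates. Summing over $t=N,2N,4N,\dots\le T$ as in Lemma \ref{step}, we find
\[
\int_{2P\cap\{k+Nh<u\le k+Th\}}g\psi^s\le CN^{-\gamma}\beta|P| .
\]
Above the level $k+Th$ we use the absorption term in \eqref{enw}. With \eqref{measw} and H\"older's inequality it gives
\[
\int_{2P\cap\{u>k+Th\}}g\psi^s\le C(\beta\ell^{n-1})^{1/r}(\delta^\varkappa|P|)^{1/s}=C\delta^{(\varkappa-1)/s}\beta|P| .
\]
Since $\beta_j\le2\beta_{j+1}$ and $\delta_j\to0$, these two bounds and \eqref{measw} with $t=N$ prove the claim for large $N$.

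Fix a large $j_2$. By \eqref{psi}, $|K\cap2P_{j_2}|<|P_{j_2}|$. Since $g\psi^s$ is integrable near $x_0$, \eqref{indw} holds for $j=j_2$ and some large $k$. By induction,
\[
u\le k+N\sum_{i\ge j_2}h_i<\infty
\]
on a subset of $2P_j\setminus K$ of positive measure, for every $j\ge j_2$. Thus $u$ does not blow up at $x_0$.
\end{proof}

\end{document}
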